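\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{\bf Continuity of the stress in thin membranes\\ with point dependent energy growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The membrane energy obtained from a hyperelastic film by $3d$--$2d$ dimensional reduction loses ellipticity on an unbounded set of deformation gradients, those at which the film wrinkles. We prove that its minimizers are nevertheless locally Lipschitz, and that their stress is continuous at every interior point. The energy is assumed to be convex and elliptic in the direction of tension, as it is for Saint Venant--Kirchhoff and incompressible neo-Hookean membranes. Its growth exponent may be any H\"older continuous function bounded away from $1$ and $\infty$. We deduce that, for a homogeneous membrane without body forces, almost every wrinkled point lies on a straight tension line. We also show that the three-dimensional stresses converge strongly to the continuous membrane stress.
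\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A thin elastic sheet resists stretching, and it escapes compression by forming fine wrinkles. The variational description of this behaviour starts from a film of thickness $\varepsilon$ over a bounded open set $\omega\subset\R^2$. After rescaling to $\Omega=\omega\times(-1/2,1/2)$, a film with point dependent growth has the energy
\begin{equation}\label{Ieps}
\mathcal I_\varepsilon(u)=\int_\Omega W^{p_\varepsilon(x,x_3)}(x,\nabla_\varepsilon u)\,dx\,dx_3,
\qquad \nabla_\varepsilon u=\big(\nabla' u\,\big|\,\tfrac1\varepsilon\partial_3u\big),
\end{equation}
where $\nabla'$ is the gradient in $x\in\omega$. The $\Gamma$-limit was found by Le Dret and Raoult \cite{LDR} for a constant exponent, and by Eleuteri, Prinari and Zappale \cite{EPZ} when $p_\varepsilon$ converges uniformly to a log-H\"older function $p$. It is an integral over $\omega$ with density
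\begin{equation}\label{fdef}
f(x,\cdot)=Q\big(W_0^{p(x)}\big)(x,\cdot),\qquad W_0(x,\xi)=\min_{b\in\R^3}W\big(x,(\xi|b)\big),\quad \xi\in\R^{3\times2},
\end{equation}
where $Q$ is the quasiconvex envelope. Under a dead load $g$ the membrane therefore minimizes
\[
\mathcal E(u)=\int_\omega f(x,\nabla u)-g\cdot u\,dx .
\]
The $\Gamma$-convergence yields a minimizer in a Sobolev space. This paper is about what that minimizer looks like.

In mechanics the limit model is called tension field theory \cite{P86,P94,St}, and its main unknown is the stress $\sigma=Df(x,\nabla u)$. The membrane is divided into taut, wrinkled and slack regions, where $\sigma$ has rank $2$, $1$ and $0$. The wrinkled region is swept by tension lines, which are straight in the deformed configuration. This picture presupposes a regularity that the existence theory does not supply, a gap pointed out in \cite{HS}. Regularity is available for special solutions, for instance radial ones \cite{BK} and membranes held under tension \cite{Cou}.

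The obstruction is visible in the simplest example. If $W=\dist(\cdot,SO(3))$ and $\lambda_1\geq\lambda_2$ are the singular values of $\xi$, then
\begin{equation}\label{model}
f(x,\xi)=\big((\lambda_1-1)_+^2+(\lambda_2-1)_+^2\big)^{p(x)/2}=\dist^{p(x)}(\xi,\mathcal K),\qquad \mathcal K=\{\xi:\xi^\top\xi\leq I\}.
\end{equation}
This function is constant along rank-one segments throughout the unbounded open set $\{\lambda_2<1\}$. Its Euler--Lagrange equation is a system without radial structure, so the usual maximum principles for the gradient are not available.

Let us place \eqref{model} in the regularity literature. The gradient estimates for variable exponents, see \cite{CM}, allow degeneracy at a single point. Continuity of the stress for \emph{scalar} equations that degenerate on a bounded convex set was proved by Santambrogio and Vespri \cite{SV} in the plane and by Colombo and Figalli \cite{CF} in all dimensions. For systems it is known when the density depends only on a Euclidean norm of the gradient \cite{BDGP,Gr}. The Lipschitz bounds of Chipot and Evans \cite{CE} require uniform ellipticity at infinity. The closest work is that of Strong \cite{Str} on $\int\dist^p(\nabla u,K)$. For vector-valued maps it gives BMO estimates, Sobolev regularity when $K$ is convex, and a \emph{counterexample} to Lipschitz continuity with $K$ convex. Lipschitz continuity is recovered there under a supporting ball condition, whereas $\mathcal K$ has flat faces and edges. The difficulty caused by two singular values of different size was also noted by Daskalopoulos and Uhlenbeck \cite{DU} for Schatten norms. As far as we know, neither the boundedness nor the continuity of the stress has been established for \eqref{model}, even when $p\equiv2$ and $g=0$.

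To state our results, set $\jb\xi=(1+|\xi|^2)^{1/2}$ and let $D$ denote differentiation in $\xi$. We fix $\Lambda\geq1$, $\alpha\in(0,1]$ and an exponent with
\begin{equation}\label{p}
1<p^-\leq p(x)\leq p^+<\infty,\qquad |p(x)-p(y)|\leq\Lambda|x-y|^\alpha .
\end{equation}
Lowering $p^-$ if necessary, we assume $p^-\leq2$. The density $f:\omega\times\R^{3\times2}\to[0,\infty)$ is convex and of class $C^{1,1}_{\rm loc}$ in $\xi$. For all $x,y\in\omega$, all $X\in\R^{3\times2}$ and a.e.\ $\xi$ it satisfies
\begin{align}
&\Lambda^{-1}\jb\xi^{p(x)}-\Lambda\leq f(x,\xi)\leq\Lambda\jb\xi^{p(x)},\tag{f1}\label{f1}\\
&D^2f(x,\xi)[X,X]\leq\Lambda\jb\xi^{p(x)-2}|X|^2,\tag{f2}\label{f2}\\
&|X\,Df(x,\xi)^\top|^2\leq\Lambda\jb\xi^{p(x)}\,D^2f(x,\xi)[X,X],\tag{f3}\label{f3}\\
&|f(x,\xi)-f(y,\xi)|\leq\Lambda|x-y|^\alpha\big(\jb\xi^{p(x)}+\jb\xi^{p(y)}\big)\big(1+\log\jb\xi\big).\tag{f4}\label{f4}
\end{align}
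We call such an $f$ a \emph{membrane density}. The only ellipticity assumption is \eqref{f3}. It is void where the membrane is slack. At a wrinkled state $Df=m\otimes\nu$ it controls only $X\nu$, the increment in the direction of tension. We show in Proposition \ref{pipkin} that it follows from Pipkin's hypothesis that the unrelaxed energy is a convex function of $\xi^\top\xi$. The class contains the following examples (Example \ref{examples}):
\begin{itemize}
\item[-] the density \eqref{model} with $p\geq2$;
\item[-] the density \eqref{fdef} for $W=(1+\dist^2(\cdot,SO(3)))^{1/2}$, with any $p$ as in \eqref{p};
\item[-] anisotropic Saint Venant--Kirchhoff membranes;
\item[-] incompressible neo-Hookean membranes, and one-term Ogden membranes with exponent $p(x)\geq2$.
\end{itemize}

By convexity, local minimizers of $\mathcal E$ are the same as weak solutions of its Euler--Lagrange system. The main result is the following.

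\begin{thm}\label{main}
Let $f$ be a membrane density and let $g\in L^s(\omega;\R^3)$ with $s>2$. Let $u\in W^{1,p(\cdot)}_{\rm loc}(\omega;\R^3)$ solve $-\dv Df(x,\nabla u)=g$ in the sense of distributions. Then $u$ is locally Lipschitz, and $\sigma=Df(x,\nabla u)$ has a continuous representative in $\omega$. More precisely, for every $\omega'\Subset\omega$ there is $C$ such that
\[
|\sigma(x)-\sigma(y)|\leq\frac{C}{\big|\log|x-y|\big|^{\gamma}}\qquad\text{for }x,y\in\omega',\ 0<|x-y|<\tfrac12,\qquad \gamma:=\frac{p^--1}{4p^-}.
\]
\end{thm}

Thus the three regions of tension field theory are defined pointwise, and the direction of tension is continuous on the set where $\rank\sigma=1$. The next theorem completes the picture. When $f$ is independent of $x$, we denote by $\mathcal R$ the interior of $\{\xi:\rank Df(\xi)=1\}$. For \eqref{model} it is $\{\lambda_2<1<\lambda_1\}$.

\begin{thm}\label{structure}
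Under the assumptions of Theorem {\rm\ref{main}} the following hold.
\begin{enumerate}
\item[\rm(1)] The Kirchhoff stress $\tau=\nabla u\,\sigma^\top$ has a continuous representative. The taut set $\{\rank\sigma=2\}$ is open, and $u$ is of class $C^1$ on it.
\item[\rm(2)] Suppose that $g=0$, that $f$ is independent of $x$, and that $f(R\xi)=f(\xi)$ for all $R\in SO(3)$. Then $\sigma,\tau\in W^{1,2}_{\rm loc}(\omega)$. Almost every $x$ with $\nabla u(x)\in\mathcal R$ lies on an open $C^1$ arc on which $\sigma$ has rank one, which is tangent to the rows of $\sigma$, and which $u$ maps one-to-one onto a straight segment.
\end{enumerate}
\end{thm}

The last result returns to the film. Its setting is that of \cite{EPZ}, recalled in Subsection \ref{subGamma}. Suppose in addition that $W(x,\cdot)$ is $C^1$ or locally semiconcave on $\{W(x,\cdot)>0\}$, as $\dist(\cdot,SO(3))$ is. The Piola stress of a deformation $u_\varepsilon$ is
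\[
P_\varepsilon=p_\varepsilon\,W^{p_\varepsilon-1}(x,\nabla_\varepsilon u_\varepsilon)\,Z_\varepsilon ,
\]
where $Z_\varepsilon$ is a measurable selection of supergradients of $W(x,\cdot)$ at $\nabla_\varepsilon u_\varepsilon$, and $Z_\varepsilon=0$ where $W$ vanishes.

\begin{thm}\label{films}
In this setting, assume that \eqref{fdef} is a membrane density and that $g\in L^s(\omega;\R^3)$ with $s>2$. All minimizers of $\mathcal E$ on $W_0^{1,p(\cdot)}(\omega;\R^3)$ have the same continuous fields $\sigma$ and $\tau$. If $u_\varepsilon$ minimizes $\mathcal I_\varepsilon(u)-\int_\Omega g\cdot u$ up to an error that vanishes with $\varepsilon$, then, as $\varepsilon\to0^+$,
\[
P_\varepsilon\to(\sigma|0)\ \text{ in }L^1(\Omega),\qquad \nabla'u_\varepsilon\,\sigma^\top\to\tau\ \text{ in measure}.
\]
\end{thm}

So the in-plane gradients of the film converge on the taut set. On the wrinkled set they can oscillate only across a continuous field of directions.

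In general $u$ is not $C^1$, and neither is $\sigma$ (Remark \ref{sharp}). We do not know whether $\sigma$ is H\"older continuous. Nonconvex limit densities and regularity up to the boundary are not treated.

The idea behind Theorem \ref{main} is as follows. For a Lipschitz solution, a logarithmic cut-off shows that the Dirichlet integral of $\sigma$ on a disc of radius $e^{-N}$ is $O(1/N)$, at least when $p\geq2$. This just fails to give continuity: it allows the averages of $\sigma$ to move by $O(1)$ between the radii $e^{-N}$ and $e^{-2N}$. Now \eqref{f3} implies that, on a well chosen circle, the derivative of $u$ in the tension direction $\nu$ is almost constant, although the other derivative may oscillate wildly. Hence $\partial_\nu\sigma$ is much smaller than $\nabla\sigma$ on the whole enclosed disc. Averaging over ellipses elongated along $\nu$ turns this into the gain of a power of $N$, which is summable over $N=2^j$. The estimate is scale invariant, so it also yields the Lipschitz bound. Logarithmic cut-offs and good circles are standard tools in the plane (compare \cite{SV,Sch}), and the point selection in the last step goes back to Heinz and Schoen. The new ingredient is the directional estimate, together with its use through anisotropic averages.

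Section \ref{secpre} collects the tools. Section \ref{secreg} contains the a priori estimates and the proof of Theorem \ref{main}. In Section \ref{secdim} we verify the assumptions for the examples and prove Theorems \ref{structure} and \ref{films}.

\section{Notation and preliminary results}\label{secpre}

Matrices carry the Frobenius product $\xi:\zeta$ and norm. Quadratic forms on matrices carry the operator norm. We write $B_r(z)$ for open discs and $w_B=\fint_Bw$ for averages. For variable exponent spaces we refer to \cite{DHHR}. Throughout,
\[
q=p^++1,\qquad \kappa=\frac{2-p^-}{2(p^--1)}\geq0,\qquad\text{so that}\qquad \frac1{1+\kappa}=8\gamma\leq1 .
\]

\subsection{Averages of Sobolev functions in the plane}

\begin{lemma}\label{averages}
Let $w\in W^{1,2}(B_R;\R^d)$ satisfy $\|\nabla w\|_{L^2(B_R)}\leq b$, where $b>0$, and let $0<\rho\leq R$.
\begin{enumerate}
\item[\rm(1)] We have $|w_{B_R}-w_{\partial B_R}|\leq b$ and $|w_{B_R}-w_{B_\rho}|\leq b\,(\log\frac R\rho)^{1/2}$.
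\item[\rm(2)] If $\|\partial_\nu w\|_{L^2(B_R)}\leq a$ for a unit vector $\nu$ and some $a>0$, then
\[
|w_{B_R}-w_{B_\rho}|\leq4b+\Big(2ab\log\frac R\rho\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $m(t)=w_{\partial B_t}$. For $t<t'\leq R$,
\[
|m(t')-m(t)|\leq\frac1{2\pi}\int_{B_{t'}\setminus B_t}\frac{|\nabla w|}{|x|}\,dx\leq b\Big(\frac1{2\pi}\log\frac{t'}t\Big)^{1/2}.
\]
Both claims follow, since $w_{B_\rho}=\int_0^12t\,m(t\rho)\,dt$.

(2) We may assume $\nu=e_1$ and $a\leq b$. Let $\lambda=a/b$ and $\tilde w(y)=w(y_1,\lambda y_2)$ for $y\in B_R$. Then
\[
\int_{B_R}|\nabla\tilde w|^2\leq\lambda^{-1}a^2+\lambda b^2=2ab .
\]
For $y\in B_t$, the difference $|\tilde w(y)-w(y)|$ is at most the integral of $|\partial_2w|$ over the vertical chord of $B_t$ through $y$. Hence $|\tilde w_{B_t}-w_{B_t}|\leq\frac{2t}{\pi t^2}\int_{B_t}|\partial_2w|\leq2b$ for every $t\leq R$. Now apply (1) to $\tilde w$.
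\end{proof}

\subsection{Regular integrands}

\begin{defn}\label{regular}
A \emph{weight} is a function $\varphi:[1,\infty)\to[1,\infty)$ such that $\varphi(t)/t^{p^-}$ is nondecreasing and $\varphi(t)/t^q$ is nonincreasing. Given $L\geq1$, a function $h\in C^\infty(\R^{3\times2})$ is \emph{$(\varphi,L)$-regular} if
\begin{align}
&L^{-1}\varphi(\jb\xi)\leq h(\xi)\leq L\varphi(\jb\xi),\tag{h1}\label{h1}\\
&c_h\jb\xi^{q-2}|X|^2\leq D^2h(\xi)[X,X]\leq L\varphi(\jb\xi)\jb\xi^{-2}|X|^2,\tag{h2}\label{h2}\\
&|X\,Dh(\xi)^\top|^2\leq L\varphi(\jb\xi)\,D^2h(\xi)[X,X],\tag{h3}\label{h3}
\end{align}
for some $c_h>0$. No estimate below depends on $c_h$.
\end{defn}

\begin{lemma}\label{algebra}
Let $h$ be $(\varphi,L)$-regular, let $M\geq1$ and put $T=\varphi(M)/M$. On the ball $\{F:\jb{MF}\leq M\}$ define
\[
S(F)=T^{-1}Dh(MF),\qquad \A(F)=DS(F),\qquad V(F)=|S(F)|^\kappa S(F).
\]
Then, with $C=C(L,p^-,q)$,
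\begin{gather}
|S|\leq C\big(\jb{MF}/M\big)^{p^--1},\qquad \big(|F|^2+|S|^{2\kappa}\big)|\A|\leq C,\label{a1}\\
|DV[X]|^2+|XV^\top|^2\leq C\,\A[X,X],\label{a2}\\
|S(F)-S(F')|\leq C|V(F)-V(F')|^{8\gamma}\leq C\big((S(F)-S(F')):(F-F')\big)^{4\gamma}.\label{a3}
\end{gather}
\end{lemma}

\begin{proof}
By convexity, $Dh(\xi):\zeta\leq h(\xi+\zeta)$. Taking $|\zeta|=\jb\xi$ gives $|Dh(\xi)|\leq C\varphi(\jb\xi)/\jb\xi$. Let $\varrho=\jb{MF}/M\leq1$. Since $\varphi(\varrho M)\leq\varrho^{p^-}\varphi(M)$, we have
\[
|F|\leq\varrho,\qquad |S|\leq C\varrho^{p^--1},\qquad |\A|\leq L\varrho^{p^--2}.
\]
This proves \eqref{a1}, because $2\kappa(p^--1)=2-p^-$. As $\A$ is symmetric and nonnegative,
\[
|DV[X]|^2\leq C|S|^{2\kappa}|\A X|^2\leq C|S|^{2\kappa}|\A|\,\A[X,X].
\]
Moreover \eqref{h3} gives $|XS^\top|^2\leq L\,\A[X,X]$. Hence \eqref{a2} holds. The first inequality in \eqref{a3} holds because the inverse of $S\mapsto|S|^\kappa S$ is H\"older continuous with exponent $1/(1+\kappa)$. The second follows by integrating \eqref{a2} along the segment $[F,F']$.
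\end{proof}

We use the classical regularity theorem for uniformly elliptic systems in two variables \cite{Sta,Ca,Giu} only qualitatively.

\begin{thm}\label{classical}
Let $B\subset\R^2$ be a disc, $g\in C^\infty(\overline B;\R^3)$ and $h\in C^\infty(\overline B\times\R^{3\times2})$. Suppose that, for some $c,C>0$,
\[
c\jb\xi^{q-2}|X|^2\leq D^2h[X,X]\leq C\jb\xi^{q-2}|X|^2,\qquad |Dh|+|\nabla_xDh|\leq C\jb\xi^{q-1}.
\]
Then every weak solution $v\in W^{1,q}(B;\R^3)$ of $-\dv Dh(x,\nabla v)=g$ is smooth in $B$.
\end{thm}

Indeed, difference quotients give $\jb{\nabla v}^{(q-2)/2}\nabla v\in W^{1,2}_{\rm loc}$. The Caccioppoli inequality and Gehring's lemma raise the exponent above $2$. So $\nabla v$ is H\"older continuous, and Schauder theory applies.

\subsection{The $\Gamma$-limit}\label{subGamma}

Here $\omega$ is bounded, connected and Lipschitz. The function $W:\omega\times\R^{3\times3}\to[0,\infty)$ is measurable in $x$, is $\Lambda$-Lipschitz in $\xi$, and satisfies $\Lambda^{-1}|\xi|-\Lambda\leq W(x,\xi)\leq\Lambda(|\xi|+1)$. The exponents are $p_\varepsilon(x,x_3)=\hat p(x,\varepsilon x_3)$, where $\hat p:\Omega\to[p^-,p^+]$ is measurable. We assume that $p_\varepsilon\to p$ in $L^\infty(\Omega)$, with $p$ as in \eqref{p}. The functional $\mathcal I_\varepsilon$ is given by \eqref{Ieps} on the maps of $W^{1,p_\varepsilon(\cdot)}(\Omega;\R^3)$ that vanish on $\partial\omega\times(-1/2,1/2)$, and is $+\infty$ elsewhere.

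\begin{thm}[{\cite[Theorem 1.4 and Proposition 4.1]{EPZ}}]\label{EPZthm}
Let $f$ be given by \eqref{fdef}. In $L^1(\Omega;\R^3)$ the functionals $\mathcal I_\varepsilon$ $\Gamma$-converge to the functional equal to $\int_\omega f(x,\nabla u)\,dx$ on $W_0^{1,p(\cdot)}(\omega;\R^3)$ and to $+\infty$ elsewhere. Sequences with bounded energy are weakly precompact in $W^{1,p^-}(\Omega;\R^3)$.
\end{thm}

\section{Some regularity results}\label{secreg}

\subsection{The homogeneous case}

In this subsection $h$ is $(\varphi,L)$-regular, and constants depend only on $L$, $p^-$ and $q$ unless stated otherwise. The following estimate is the core of the paper.

\begin{prop}\label{core}
Let $v\in C^\infty(\overline B_r(z);\R^3)$ solve $\dv Dh(\nabla v)=0$, and suppose that $\jb{\nabla v}\leq M$. Then there is $K=K(L,p^-,q)$ such that, for $0<\rho\leq r$,
\begin{equation}\label{modulus}
\fint_{B_\rho(z)}|Dh(\nabla v)-Dh(\nabla v(z))|\,dx\leq K\,\frac{\varphi(M)}M\Big(1+\log\frac r\rho\Big)^{-\gamma}.
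\end{equation}
\end{prop}

\begin{proof}
By scaling we assume $z=0$ and $r=1$. Put $F=\nabla v/M$, so that $|F|\leq1$. We write $S$, $\A$, $V$ for the functions of Lemma \ref{algebra} evaluated at $F(x)$, and set $U=FV^\top$. For a unit vector $\nu$ let
\[
\mu_\nu=\A[\partial_\nu F,\partial_\nu F],\qquad \mu=\mu_{e_1}+\mu_{e_2}.
\]
Then $0\leq\mu_\nu\leq\mu$, and \eqref{a2} gives
\begin{equation}\label{gradients}
|\partial_\nu V|^2+|\partial_\nu U|^2\leq C\mu_\nu .
\end{equation}
Since $\partial_\nu F=\nabla(F\nu)$, differentiating the equation yields
\begin{equation}\label{linearized}
\dv\big(\A\nabla(F\nu)\big)=0 .
\end{equation}
For real $k\geq0$ write $B^k=B_{e^{-k}}$ and $V_k=V_{B^k}$. Let $N\geq N_0$, with $N_0$ a large constant, and put $\delta=N^{-1/8}$. Our aim is to show that
\begin{equation}\label{drift}
|V_N-V_{2N}|\leq C\delta .
\end{equation}

\emph{Step 1: the isotropic estimate.} Test \eqref{linearized} with $\eta^2F\nu$, where $\eta(x)=\min\{1,N^{-1}\log(1/|x|)\}$. By the Cauchy--Schwarz inequality and \eqref{a1},
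\[
\int\eta^2\mu_\nu\leq4\int|\A||F|^2|\nabla\eta|^2\leq\frac CN .
\]
Therefore
\begin{equation}\label{iso}
\int_{B^N}\mu\leq\frac CN,\qquad \|\nabla V\|_{L^2(B^N)}\leq CN^{-1/2}.
\end{equation}
Call $k\in[N,2N]$ \emph{good} if
\[
e^{-k}\int_{\partial B^k}\mu\,d\mathcal H^1\leq N^{-7/4}.
\]
The integral of the left-hand side over $k\in[N,2N]$ is at most $\int_{B^N}\mu$. So the values of $k$ that are not good form a set of measure at most $\ell:=CN^{3/4}$. If $k$ is good, then by \eqref{gradients}
\begin{equation}\label{circle}
\operatorname*{osc}_{\partial B^k}V+\operatorname*{osc}_{\partial B^k}U\leq C\int_{\partial B^k}\mu^{1/2}\,d\mathcal H^1\leq CN^{-7/8}.
\end{equation}
Call $k$ \emph{tense} if it is good and $\max_{\partial B^k}|V|\geq\delta$.

\emph{Step 2: the directional estimate.} We claim that
\begin{equation}\label{tense}
|V_k-V_{2N}|\leq C\delta\qquad\text{if $k$ is tense.}
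\end{equation}
Choose $y\in\partial B^k$ with $|V(y)|\geq\delta$. On $\partial B^k$, by \eqref{circle},
\[
|FV(y)^\top-U(y)|\leq|F|\,|V(y)-V|+|U-U(y)|\leq CN^{-7/8}.
\]
One of the three rows of $V(y)$, call it $b$, has length at least $\delta/2$. The corresponding column of $FV(y)^\top$ is $Fb$. Setting $\nu=b/|b|$ and $a=F(y)\nu$, we obtain
\[
|F\nu-a|\leq C\delta^{-1}N^{-7/8}\qquad\text{on }\partial B^k .
\]
For $N_0$ large, \eqref{circle} also gives $|V|\geq\delta/2$ on $\partial B^k$. There $|S|^{2\kappa}=|V|^{2\kappa/(1+\kappa)}\geq\delta^2/4$, and so $|\A|\leq C\delta^{-2}$ by \eqref{a1}. Multiply \eqref{linearized} by $F\nu-a$ and integrate over $B^k$. With $n$ the outer normal, \eqref{circle} gives
\[
\int_{B^k}\mu_\nu=\int_{\partial B^k}\A[\partial_\nu F,(F\nu-a)\otimes n]
\leq\int_{\partial B^k}\mu^{1/2}|\A|^{1/2}|F\nu-a|\leq C\delta^{-2}N^{-7/4}=CN^{-3/2}.
\]
Hence $\|\partial_\nu V\|_{L^2(B^k)}\leq CN^{-3/4}$. By \eqref{iso} and Lemma \ref{averages}(2),
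\[
|V_k-V_{2N}|\leq CN^{-1/2}+C\big(N^{-3/4}\,N^{-1/2}\,N\big)^{1/2}\leq CN^{-1/8},
\]
which is \eqref{tense}.

\emph{Step 3: proof of \eqref{drift}.} The tense values form a closed set. Let $k^*$ be its minimum, or $k^*=2N$ if it is empty. By \eqref{tense} it suffices to bound $|V_N-V_{k^*}|$. Lemma \ref{averages}(1) and \eqref{iso} give
\begin{equation}\label{short}
|V_i-V_j|\leq C(\ell/N)^{1/2}\leq C\delta\qquad\text{if }i,j\geq N\text{ and }|i-j|\leq2\ell .
\end{equation}
This settles the case $k^*-N\leq2\ell$. Otherwise there are good values $i\in(N,N+2\ell)$ and $j\in(k^*-2\ell,k^*)$. They are not tense, so $|V|<\delta$ on $\partial B^i$ and on $\partial B^j$. By Lemma \ref{averages}(1), $|V_i|+|V_j|\leq C\delta$. Then \eqref{short} gives $|V_N|+|V_{k^*}|\leq C\delta$, and \eqref{drift} is proved.

\emph{Step 4: conclusion.} Summing \eqref{drift} over $N,2N,4N,\dots$ gives $|V_N-V(0)|\leq CN^{-1/8}$. By \eqref{iso} and the Poincar\'e inequality,
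\[
\fint_{B^N}|V-V(0)|\leq CN^{-1/8}.
\]
By \eqref{a3} and Jensen's inequality, $\fint_{B^N}|S-S(0)|\leq CN^{-\gamma}$. This is \eqref{modulus} for $\rho\leq e^{-N_0}$. For larger $\rho$ it follows from $|S|\leq C$.
\end{proof}

An estimate of the form \eqref{modulus} forces a large gradient to persist on a disc of definite size.

\begin{lemma}\label{persist}
Let $v\in C^1(\overline B_r(z);\R^3)$ satisfy $\jb{\nabla v}\leq M:=4\jb{\nabla v(z)}$, and suppose that \eqref{modulus} holds for some $K$ and all $\rho\leq r$. Then
\[
Mr^2\leq C(K,L,p^-,q)\int_{B_r(z)}\jb{\nabla v}\,dx .
\]
\end{lemma}

\begin{proof}
Since $\jb{\nabla v}\geq1$, we may assume $M\geq8L$. For $\xi=\nabla v(z)$, convexity and \eqref{h1} give
\[
|Dh(\xi)||\xi|\geq h(\xi)-h(0)\geq\varphi(\jb\xi)\big(L^{-1}-L\jb\xi^{-p^-}\big).
\]
For the same reason as before we may assume that $M$ is so large that the last bracket is at least $1/(2L)$. Then $|Dh(\xi)|\geq cT$, where $T=\varphi(M)/M$. Choose $\theta\in(0,1)$ with $K(1+\log\frac1\theta)^{-\gamma}\leq c/2$. By \eqref{modulus}, \eqref{a1} and Jensen's inequality,
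\[
\frac c2\leq\frac1T\fint_{B_{\theta r}(z)}|Dh(\nabla v)|\leq C\Big(\frac1M\fint_{B_{\theta r}(z)}\jb{\nabla v}\Big)^{p^--1}.\qedhere
\]
\end{proof}

\begin{cor}\label{supbound}
If $v\in W^{1,q}(B_R;\R^3)$ solves $\dv Dh(\nabla v)=0$, then $\sup_{B_{R/2}}\jb{\nabla v}\leq C\fint_{B_R}\jb{\nabla v}$.
\end{cor}

\begin{proof}
By Theorem \ref{classical}, $v$ is smooth. Let $d$ be the distance from $\partial B_{3R/4}$, and let $z$ maximize $d^2\jb{\nabla v}$ on $\overline B_{3R/4}$. On $B_{d(z)/2}(z)$ we have $\jb{\nabla v}\leq4\jb{\nabla v(z)}$. Proposition \ref{core} and Lemma \ref{persist} give $d(z)^2\jb{\nabla v(z)}\leq C\int_{B_R}\jb{\nabla v}$. The claim follows, since $d\geq R/4$ on $B_{R/2}$.
\end{proof}

\subsection{The point dependent case}

Let $B=B_R$ with $R\leq1$, and let $h$ and $g$ be as in Theorem \ref{classical}. Put $\beta=\min\{\alpha/4,\,1-2/s\}$. We assume that $\|g\|_{L^s(B)}\leq L$, that each $h(x,\cdot)$ is $(\varphi_x,L)$-regular for some weight $\varphi_x$, and that
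\begin{equation}\tag{h4}\label{h4}
|Dh(x,\xi)-Dh(y,\xi)|\leq Lr^\beta\,\frac{\varphi_y(\jb\xi)}{\jb\xi}\qquad\text{if }|x-y|\leq r\leq1\text{ and }\jb\xi\leq r^{-2}.
\end{equation}
Constants may now depend also on $\beta$ and $s$.

\begin{prop}\label{apriori}
Let $v\in W^{1,q}(B;\R^3)$ solve $-\dv Dh(x,\nabla v)=g$.
\begin{enumerate}
\item[\rm(1)] If $\jb{\nabla v}\leq M\leq r^{-2}$ on a disc $B_r(z)\Subset B$, then \eqref{modulus} holds with $h(z,\cdot)$ and $\varphi_z$ in place of $h$ and $\varphi$, and with $K=K(L,p^-,q,\beta,s)$.
\item[\rm(2)] The supremum of $|\nabla v|$ on $B_{R/2}$ is bounded in terms of these constants, $R$, and an upper bound for $\|\nabla v\|_{L^{p^-}(B)}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{classical}, $v$ is smooth.

(1) All discs are centred at $z$. Put $h_0=h(z,\cdot)$, $\varphi=\varphi_z$, $T=\varphi(M)/M\geq1$ and $\Sigma=Dh_0(\nabla v)$. Let $N\geq N_0$, with $N_0$ large, and let $t=e^{-N}$. Let $w$ minimize $\int_{B_{tr}}h_0(\nabla w)$ in $v+W_0^{1,q}(B_{tr};\R^3)$.

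By minimality and \eqref{h1}, $\fint_{B_{tr}}\varphi(\jb{\nabla w})\leq L^2\varphi(M)$. Since $y/M\leq1+\varphi(y)/\varphi(M)$ for $y\geq1$, we get $\fint_{B_{tr}}\jb{\nabla w}\leq CM$. By Corollary \ref{supbound},
\[
\jb{\nabla w}\leq M':=CM\qquad\text{on }B_{tr/2},
\]
where we take $M'\geq M$. Note that $\varphi(M')\leq C\varphi(M)$.

Test the equations of $v$ and $w$ with $v-w$. Using \eqref{h4} and the embedding $W_0^{1,1}\subset L^2$, we find
\begin{align*}
\fint_{B_{tr}}\big(\Sigma-Dh_0(\nabla w)\big):\nabla(v-w)
&=\fint_{B_{tr}}\big(\Sigma-Dh(x,\nabla v)\big):\nabla(v-w)+g\cdot(v-w)\\
&\leq C(tr)^\beta TM+C(tr)^{1-2/s}M\leq Ct^\beta\varphi(M).
\end{align*}
The integrand on the left is nonnegative. Let $\theta=\beta/8$ and
\begin{equation}\label{range}
t^{1+3\theta}r\leq\rho\leq t^{1+\theta}r .
\end{equation}
For $N_0$ large, $\rho\leq tr/2$. By \eqref{a3}, applied with $M'$, and Jensen's inequality,
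\[
\fint_{B_\rho}|\Sigma-Dh_0(\nabla w)|\leq CT\big(t^{\beta-6\theta}\big)^{4\gamma}\leq CTN^{-\gamma}.
\]
Put $\Sigma_N=Dh_0(\nabla w(z))$. Applying Proposition \ref{core} to $w$ on $B_{tr/2}$, we conclude that
\begin{equation}\label{chain}
\fint_{B_\rho}|\Sigma-\Sigma_N|\leq CTN^{-\gamma}\qquad\text{for all $\rho$ as in \eqref{range}.}
\end{equation}
The ranges \eqref{range} for $N$ and for $(1+\theta)N$ overlap, because $(1+\theta)^2\leq1+3\theta$. Hence $|\Sigma_N-\Sigma_{(1+\theta)N}|\leq CTN^{-\gamma}$. Since $\Sigma$ is continuous, \eqref{chain} shows that $\Sigma_N\to\Sigma(z)$ as $N\to\infty$. Summing a geometric series gives $|\Sigma_N-\Sigma(z)|\leq CTN^{-\gamma}$. Together with \eqref{chain} this proves \eqref{modulus} for $\rho\leq e^{-(1+\theta)N_0}r$. For larger $\rho$ we use $|\Sigma|\leq CT$.

(2) Choose $d$ and $z$ as in the proof of Corollary \ref{supbound}, and put $M=4\jb{\nabla v(z)}$. It suffices to bound $d(z)^2M$, so assume $d(z)^2M>4$. Then $r=M^{-1/2}<d(z)/2$, and (1) applies on $B_r(z)$. By Lemma \ref{persist},
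\[
1=Mr^2\leq C\int_{B_r(z)}\jb{\nabla v}\leq Cr^{2-2/p^-}\|\jb{\nabla v}\|_{L^{p^-}(B)}.
\]
This bounds $r$ from below, and hence $M$ from above.
\end{proof}

It remains to approximate $f$ without losing \eqref{f3}.

\begin{lemma}\label{approx}
Let $f$ be a membrane density and let $B\Subset\omega$ be a disc. Then $Df$ is continuous. For every $\delta\in(0,1)$ there is a function $h_\delta$ as in Theorem {\rm\ref{classical}} such that
\begin{equation}\label{sandwich}
f+\Lambda\leq h_\delta\leq f+\Lambda+2\delta\jb\xi^q\qquad\text{on }\overline B\times\R^{3\times2},
\end{equation}
and $Dh_\delta\to Df$ locally uniformly as $\delta\to0$. It satisfies \eqref{h1}--\eqref{h4} with weights $\varphi_x(t)\leq2t^q$ and with $L=L(\Lambda,\alpha,p^+)$.
\end{lemma}

\begin{proof}
Let $|x-y|\leq r\leq1$ and $\jb\xi\leq4r^{-2}$. By \eqref{p}, $\jb\xi^{|p(x)-p(y)|}\leq C$. So \eqref{f4} gives $|f(x,\xi)-f(y,\xi)|\leq Cr^{\alpha/2}\jb\xi^{p(y)}$. Apply Taylor's formula to $f(x,\cdot)-f(y,\cdot)$ with increments of length $r^{\alpha/4}\jb\xi/2$, and use \eqref{f2}. This yields
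\begin{equation}\label{Dfholder}
|Df(x,\xi)-Df(y,\xi)|\leq Cr^{\alpha/4}\jb\xi^{p(y)-1}\qquad\text{if }|x-y|\leq r\leq1\text{ and }\jb\xi\leq2r^{-2}.
\end{equation}
In particular $Df$ is continuous.

Let $\chi(y)$ and $\chi'(\zeta)$ be mollifiers on $\R^2$ and $\R^{3\times2}$, of radius less than $\min\{\delta,\dist(B,\partial\omega)\}$. Define
\begin{gather*}
h_\delta(x,\xi)=\iint\chi(y)\chi'(\zeta)f(x-y,\xi-\zeta)\,d\zeta\,dy+\Lambda+\delta\jb\xi^q,\\
\varphi_x(t)=\int\chi(y)\,t^{p(x-y)}\,dy+\delta t^q .
\end{gather*}
Since $q>p^+$, we can take the radius so small that the double integral differs from $f$ by at most $\delta\jb\xi^q$. This gives \eqref{sandwich}.

For $|\zeta|\leq1$ we have $\jb\xi/2\leq\jb{\xi-\zeta}\leq2\jb\xi$. Hence \eqref{h1}, \eqref{h2} and \eqref{h4} follow by averaging \eqref{f1}, \eqref{f2} and \eqref{Dfholder}. The function $\jb\xi^q$ satisfies \eqref{h3} with weight $t^q$ and constant $q$. Thus each term in the sum and integral defining $h_\delta$ obeys a bound
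\[
|X\,(\text{gradient})^\top|\leq C\,(\text{weight})^{1/2}\,(\text{Hessian}[X,X])^{1/2}.
\]
Adding these bounds and using the Cauchy--Schwarz inequality gives \eqref{h3}. The remaining properties are immediate.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Fix $B=B_R\Subset\omega$ with $R\leq1$. Since $p$ is log-H\"older continuous, there are mollifications $u_j$ of $u$ with $u_j\to u$ in $W^{1,p(\cdot)}(B)$; see \cite{DHHR}. Let $g_j\in C^\infty(\overline B)$ converge to $g$ in $L^s(B)$. Choose $\delta_j\to0$ with $\delta_j\int_B\jb{\nabla u_j}^q\to0$, and put $h_j=h_{\delta_j}$. Let $v_j$ minimize $\int_Bh_j(x,\nabla v)-g_j\cdot v$ in $u_j+W_0^{1,q}(B;\R^3)$. By \eqref{sandwich},
\begin{equation}\label{energy}
\int_Bf(x,\nabla v_j)\leq\int_Bf(x,\nabla u)+\int_Bg_j\cdot(v_j-u_j)+o(1).
\end{equation}
By \eqref{f1} and the Sobolev inequality, $\nabla v_j$ is bounded in $L^{p^-}(B)$ and $v_j-u_j$ is bounded in $L^2(B)$.

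Proposition \ref{apriori}(2) gives $\jb{\nabla v_j}\leq M$ on $B_{R/2}$, with $M$ independent of $j$. Let $\sigma_j=Dh_j(x,\nabla v_j)$ and $r=\min\{R/4,M^{-1/2}\}$. By Proposition \ref{apriori}(1) and \eqref{h4},
\[
\fint_{B_\rho(z)}|\sigma_j-\sigma_j(z)|\leq C\Big(1+\log\frac r\rho\Big)^{-\gamma}\qquad\text{for }z\in B_{R/4},\ \rho\leq r .
\]
Use this at two points $z,z'$ with $\rho=2|z-z'|$, and average over the intersection of the two discs. We obtain, uniformly in $j$,
\begin{equation}\label{uniform}
|\sigma_j(z)|\leq C,\qquad|\sigma_j(z)-\sigma_j(z')|\leq C\big|\log|z-z'|\big|^{-\gamma}\qquad\text{for }z\neq z'\text{ in }B_{R/4}.
\end{equation}

We now identify the limit. We have $\sigma\in L^{p'(\cdot)}(B)\subset L^{q'}(B)$, so the equation for $u$ can be tested with $v_j-u_j$. This gives
\[
\int_Bg_j\cdot(v_j-u_j)=\int_B\sigma:(\nabla v_j-\nabla u)+o(1).
\]
By \eqref{energy}, the nonnegative functions
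\[
f(x,\nabla v_j)-f(x,\nabla u)-\sigma:(\nabla v_j-\nabla u)
\]
tend to $0$ in $L^1(B)$, and a.e.\ along a subsequence. Fix a point $x\in B_{R/2}$ of convergence. At every limit point $\xi$ of the bounded sequence $\nabla v_j(x)$, the function $f(x,\cdot)$ touches its tangent plane at $\nabla u(x)$. Hence $Df(x,\xi)=\sigma(x)$, and therefore $\sigma_j(x)\to\sigma(x)$. So $\sigma$ has a representative that satisfies \eqref{uniform}. Finally,
\[
\Lambda^{-1}\jb{\nabla u}^{p^-}-2\Lambda\leq f(x,\nabla u)-f(x,0)\leq|\sigma||\nabla u|,
\]
so $\nabla u$ is bounded on $B_{R/4}$. A covering argument concludes the proof.
\end{proof}

\section{Dimensional reduction}\label{secdim}

\subsection{The limit densities}

In the next proposition $\mathcal W$ is the unrelaxed two-dimensional density, for instance $W_0^{p(x)}$. Formula \eqref{envelope} and the convexity of $f$ are due to Pipkin \cite{P94}. We include their short proof because it also yields \eqref{f2} and \eqref{f3}.

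\begin{prop}\label{pipkin}
Let $p\geq2$ satisfy \eqref{p}. Let $\mathcal W(x,\xi)=w(x,\xi^\top\xi)$, where $w(x,\cdot)$ is a convex, lower semicontinuous function from the positive semidefinite $2\times2$ matrices to $[0,+\infty]$. Suppose that $\mathcal W(x,\xi)\geq\Lambda^{-1}\jb\xi^{p(x)}-\Lambda$ and that $w(x,t^2I)\leq\Lambda t^{p(x)}$ for $t\geq1$. Define
\begin{equation}\label{envelope}
f(x,\xi)=\min\{w(x,G):G\geq\xi^\top\xi\}.
\end{equation}
Suppose that, whenever $\mathcal W(x,\zeta)=f(x,\zeta)$,
\begin{equation}\label{second}
\mathcal W(x,\zeta+X)+\mathcal W(x,\zeta-X)-2\mathcal W(x,\zeta)\leq\Lambda\jb\zeta^{p(x)-2}|X|^2\quad\text{for all small }X,
\end{equation}
and that $\mathcal W$ satisfies \eqref{f4} at $\xi=\zeta$ for every $y$. Then $f=Q\mathcal W$, and $f$ is a membrane density, with a larger $\Lambda$. Moreover $\rank Df\leq1$ wherever $f<\mathcal W$.
\end{prop}

\begin{proof}
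We omit $x$ until the last step. The bounds \eqref{f1} are clear. The function $\bar w(G)=\min\{w(G'):G'\geq G,\ G'\geq0\}$ is finite, convex and nondecreasing on symmetric matrices. Let $\Pi\geq0$ be a subgradient of $\bar w$ at $\xi^\top\xi$. Then
\begin{equation}\label{below}
f(\xi+X)\geq f(\xi)+2\,\xi\Pi:X+|X\Pi^{1/2}|^2\qquad\text{for all }X.
\end{equation}
In particular $f$ is convex.

Let $G$ be optimal in \eqref{envelope}. Then $\xi=RG^{1/2}$ for some $R\in\mathcal K$. Replace the singular values of $R$ by $\pm1$, one after the other. This writes $\xi$, through two rank-one splittings, as a convex combination $\sum\theta_i\zeta_i$ of four matrices with $\zeta_i^\top\zeta_i=G$. They satisfy
\[
\mathcal W(\zeta_i)=f(\zeta_i)=f(\xi),\qquad\jb{\zeta_i}\leq C\jb\xi .
\]
Hence $f$ is both the convex and the rank-one convex envelope of $\mathcal W$, so $f=Q\mathcal W$.

Since $f(\xi\pm X)\leq\sum\theta_i\mathcal W(\zeta_i\pm X)$, the function $f$ satisfies \eqref{second} at every point, with a larger constant. It is therefore locally semiconcave. Being convex, it is $C^{1,1}_{\rm loc}$ and satisfies \eqref{f2}. By \eqref{below}, $Df(\xi)=2\xi\Pi$, and $D^2f(\xi)[X,X]\geq2|X\Pi^{1/2}|^2$ at points of twice differentiability. Thus
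\[
|X\,Df(\xi)^\top|^2\leq4|X\Pi^{1/2}|^2|\xi\Pi^{1/2}|^2\leq\big(Df(\xi):\xi\big)\,D^2f(\xi)[X,X].
\]
As $Df(\xi):\xi\leq f(2\xi)$, this proves \eqref{f3}.

If $f(\xi)<\mathcal W(\xi)$, then $G-\xi^\top\xi$ is nonzero and positive semidefinite, while $\Pi:(G-\xi^\top\xi)\leq\bar w(G)-\bar w(\xi^\top\xi)=0$. So $\Pi$ is singular. Finally, $f(y,\xi)-f(x,\xi)\leq\mathcal W(y,\zeta_1)-\mathcal W(x,\zeta_1)$, and exchanging $x$ and $y$ gives \eqref{f4}.
\end{proof}

For a homogeneous material of this kind, the set $\mathcal R$ of Theorem \ref{structure} therefore contains the open set $\{f<\mathcal W,\ Df\neq0\}$ of all stressed states at which wrinkling lowers the energy.

\begin{ex}\label{examples}
(a) Let $W=\dist(\cdot,SO(3))$ and $p\geq2$. Then
\[
\mathcal W=\min_{R^\top R=I}|\xi-R|^{p}=\big(\tr G-2\tr G^{1/2}+2\big)^{p/2},\qquad G=\xi^\top\xi .
\]
This is convex in $G$, and \eqref{second} follows by freezing the optimal $R$. Formula \eqref{envelope} gives \eqref{model}.

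(b) Let $W=(1+\dist^2(\cdot,SO(3)))^{1/2}$, with any $p$ as in \eqref{p}. The function $n=(1+\dist^2(\cdot,\mathcal K))^{1/2}$ is convex and comparable to $\jb\xi$. The splitting in the proof above shows that \eqref{fdef} equals $n^{p(x)}$. Both terms in
\[
D^2(n^p)=p\,n^{p-2}\big(nD^2n+(p-1)Dn\otimes Dn\big)
\]
are nonnegative, so $D^2(n^p)$ is comparable to $n^{p-2}D^2(n^2)$. Hence \eqref{f2} and \eqref{f3} follow from (a) with exponent $2$. Conditions \eqref{f1} and \eqref{f4} are clear.

(c) For a Saint Venant--Kirchhoff material, $p=4$ and
\[
\mathcal W=\min_b\mathbb C(x)E:E,\qquad 2E=(\xi|b)^\top(\xi|b)-I,
\]
with $\mathbb C$ H\"older continuous and uniformly positive definite. Here $w(x,G)$ is the minimum of a convex function over the positive semidefinite $3\times3$ matrices with upper left block $G$, so it is convex. The other hypotheses follow by freezing the optimal $b$, which satisfies $|b|\leq C\jb\xi$.

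(d) For an incompressible one-term Ogden material with $p=p(x)\geq2$,
\[
\mathcal W=\lambda_1^p+\lambda_2^p+J^{-p}-3=\tr G^{p/2}+(\det G)^{-p/2}-3,\qquad J=\lambda_1\lambda_2 .
\]
The case $p=2$ is the neo-Hookean membrane. This function is convex in $G$. If $\mathcal W(\zeta)=f(\zeta)$, then increasing $\lambda_2$ does not lower $\mathcal W$, so $J^{-1}\leq\lambda_2\leq|\zeta|$. This gives \eqref{f4} at $\zeta$. The Hessian of $\lambda_1^p+\lambda_2^p$ is bounded by $C|\zeta|^{p-2}$. Writing $\zeta=RG^{1/2}$ with $R^\top R=I$, we have $J(\zeta+X)=J(\zeta)J(R+XG^{-1/2})$. So the Hessian of $J^{-p}$ at $\zeta$ is bounded by $CJ^{-p}\lambda_2^{-2}\leq C\lambda_2^{p-2}$. This proves \eqref{second}.
\end{ex}

\begin{rem}\label{sharp}
Let $f=\dist^2(\cdot,\mathcal K)$ and $\omega=(-1/2,1/2)^2$. Put $m(t)=(\cos t,\sin|t|,0)$ and $u(x)=2x_1m(x_2)$. The columns of $\nabla u$ are orthogonal, of lengths $2$ and $2|x_1|<1$. Hence $\sigma=2m(x_2)\otimes e_1$, which is divergence free. So $u$ is a minimizer for its own boundary values with $g=0$, and neither $u$ nor $\sigma$ is of class $C^1$.
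\end{rem}

\subsection{Tension lines}

\begin{lemma}\label{finite}
Let $f$ be a membrane density, let $x\in\omega$ and $|\xi|,|\xi'|\leq M$, and put $S=Df(x,\xi)$, $S'=Df(x,\xi')$. Then
\[
|S-S'|^2+|\xi S^\top-\xi'S'^\top|^2\leq C_M\,(S-S'):(\xi-\xi').
\]
\end{lemma}

\begin{proof}
By Lemma \ref{approx} it suffices to prove this for $h=h_\delta(x,\cdot)$, uniformly in $\delta$. By \eqref{h2} and \eqref{h3}, on $\{|\zeta|\leq M\}$ the derivatives of $Dh(\zeta)$ and $\zeta Dh(\zeta)^\top$ in a direction $X$ are bounded by $C_M(D^2h(\zeta)[X,X])^{1/2}$. Integrate along the segment $[\xi,\xi']$ and use the Cauchy--Schwarz inequality.
\end{proof}

For smooth solutions the straightness of tension lines is classical \cite{St}. The point of the next proof is that the wrinkled set is not known to be open. The difference quotient argument for $\sigma$ is standard; compare \cite{CaM,Str}.

\begin{proof}[Proof of Theorem {\rm\ref{structure}}]
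(1) Apply Lemma \ref{finite} with $\xi=\nabla u(x)$ and $\xi'=\nabla u(y)$, and use \eqref{Dfholder}. For a.e.\ pair of nearby points in a compact subset of $\omega$ we get
\[
|\tau(x)-\tau(y)|^2\leq C\big(|\sigma(x)-\sigma(y)|+|x-y|^{\alpha/4}\big).
\]
So $\tau$ has a continuous representative. The taut set is open because $\sigma$ is continuous. On it $\nabla u=\tau\sigma(\sigma^\top\sigma)^{-1}$ is continuous.

(2) Let $\Delta_y$ denote the difference with a small step $y\in\R^2$, and put $J_y=\Delta_y\sigma:\Delta_y\nabla u$. Locally, $|\Delta_y\sigma|^2+|\Delta_y\tau|^2\leq CJ_y$ by Lemma \ref{finite}, and $|\Delta_yu|\leq C|y|$. Testing $\dv\Delta_y\sigma=0$ with $\eta^2\Delta_yu$, where $\eta$ is a cut-off, gives
\[
\int\eta^2J_y\leq C|y|\Big(\int\eta^2J_y\Big)^{1/2}.
\]
Hence $\sigma,\tau\in W^{1,2}_{\rm loc}$.

It suffices to prove the last claim near a point where some row $b$ of $\sigma$ is nonzero. After a rotation of coordinates, $b_1>0$ there. The field $b$ is continuous and divergence free, so locally $b=(\partial_2\psi,-\partial_1\psi)$ with $\psi\in C^1$. The map $\Phi(x)=(x_1,\psi(x))$ is a $C^1$ diffeomorphism from a neighbourhood of the point onto a rectangle, with Jacobian $b_1$. Parametrized by $x_1$, the $C^1$ curves $\Gamma_t=\{\psi=t\}$ have velocity $b/b_1$. Using test functions of the form $\phi\circ\Phi$, we obtain the following fact.
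\begin{itemize}
\item[$(*)$] If $w\in L^\infty$ and $\dv(wb)=k\in L^1$, then for a.e.\ $t$ the function $w$ agrees a.e.\ on $\Gamma_t$ with an absolutely continuous function whose derivative is $k/b_1$.
\end{itemize}
Mollifying $u$ shows that
\[
\dv(\partial_iu\otimes b)=\partial_i(\nabla u\,b)-\nabla u\,\partial_ib,\qquad i=1,2 .
\]
The right-hand side is in $L^2$, since $\nabla u\,b$ is a column of $\tau$. By $(*)$, $\nabla u$ has a representative $F$ that is continuous along a.e.\ $\Gamma_t$, and $\sigma=Df(F)$ at every point of a.e.\ such curve. On these curves the set $\{F\in\mathcal R\}$ is a union of open arcs. The arcs cover almost all of $\{\nabla u\in\mathcal R\}$.

Let $m=\sigma b/|b|^2$, a continuous function of class $W^{1,2}$. On the set where $\rank\sigma=1$ we have $\sigma=m\otimes b$. Sobolev functions have equal gradients a.e.\ on the set where they agree. Hence, a.e.\ on this set,
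\[
0=\dv\sigma=\dv(m\otimes b)=(\nabla m)\,b .
\]
By $(*)$, for a.e.\ $t$ the vector $m$ is constant on each of the arcs in $\Gamma_t$.

On such an arc, $F\sigma^\top=(Fb)\otimes m$ is symmetric by frame indifference. Its trace is $Df(F):F\geq f(F)-f(0)$. This is positive: $f$ is even and convex, so it is minimal at $0$, while $Df(F)\neq0$. Hence $Fb$ is a positive multiple of $m$. By $(*)$, applied to $u$, the derivative of $u$ along the arc is $Fb/b_1$. So $u$ maps the arc one-to-one onto a segment parallel to $m$.
\end{proof}

\subsection{Convergence of the three-dimensional stresses}

We use the known principle that the stress is constant on the support of a minimizing Young measure \cite{BKK}. For the basic properties of Young measures see \cite[Chapter 3]{Mu}.

\begin{proof}[Proof of Theorem {\rm\ref{films}}]
Let $u$ and $u'$ be two minimizers. For a.e.\ $x$, the convex function $f(x,\cdot)$ is affine on $[\nabla u(x),\nabla u'(x)]$. Being differentiable, it has the same gradient at both ends. So $\sigma$ does not depend on the minimizer, and by Lemma \ref{finite} neither does $\tau$. Both are continuous by Theorems \ref{main} and \ref{structure}. It therefore suffices to prove the convergence along a subsequence of any given sequence $\varepsilon\to0^+$.

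The load acts only on the average of $u$ over the thickness, and $W_0^{1,p^-}(\omega)$ embeds compactly in $L^2(\omega)$. So the load term is bounded by $C\|\nabla'u\|_{L^{p^-}}$ and is continuous along weakly convergent sequences. Comparison with $u=0$ shows that $\mathcal I_\varepsilon(u_\varepsilon)$ is bounded. By Theorem \ref{EPZthm}, along a subsequence $u_\varepsilon\rightharpoonup u$ in $W^{1,p^-}(\Omega)$, where $u$ minimizes $\mathcal E$, and
\[
\mathcal I_\varepsilon(u_\varepsilon)\to\int_\omega f(x,\nabla u)\,dx .
\]
We may assume that $\nabla_\varepsilon u_\varepsilon$ generates a Young measure $\nu$. Write $\xi'$ for the first two columns of $\xi\in\R^{3\times3}$. The barycentre of $\xi'$ under $\nu$ is $\nabla u$. Define
\[
H(x,\xi)=\big[W^{p(x)}(x,\xi)-f(x,\xi')\big]+\big[f(x,\xi')-f(x,\nabla u)-\sigma:(\xi'-\nabla u)\big].
\]
Both brackets are nonnegative. Since $p_\varepsilon\to p$ uniformly, lower semicontinuity for Young measures gives
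\[
\int_\Omega\int H\,d\nu=\int_\Omega\int W^{p}\,d\nu-\int_\omega f(x,\nabla u)\leq0 .
\]
Hence $H(x,\nabla_\varepsilon u_\varepsilon)\to0$ in measure, and a.e.\ along a further subsequence.

Fix a point of convergence. Since $H(x,\cdot)$ is coercive, $\nabla_\varepsilon u_\varepsilon$ is bounded at this point, and both brackets vanish at each of its limit points $\xi$. The second bracket gives $Df(x,\xi')=\sigma(x)$. By Lemma \ref{finite}, $\xi'\sigma^\top=\tau$. This proves that $\nabla'u_\varepsilon\,\sigma^\top\to\tau$ a.e.

Consider now $P_\varepsilon$ along a subsequence on which $\nabla_\varepsilon u_\varepsilon\to\xi$ and $Z_\varepsilon\to Z$ at the fixed point. If $W(x,\xi)=0$, then $P_\varepsilon\to0$. In this case $f(x,\xi')=0$, so also $\sigma(x)=0$. If $W(x,\xi)>0$, then $Z$ is a supergradient of $W(x,\cdot)$ at $\xi$. So the limit $pW^{p-1}Z$ of $P_\varepsilon$ is a supergradient of $W^{p}(x,\cdot)$ at $\xi$. Because $H\geq0=H(x,\xi)$, this function is touched from below at $\xi$ by an affine function of slope $(\sigma|0)$. The two slopes must coincide.

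Thus $P_\varepsilon\to(\sigma|0)$ a.e. Finally, $|P_\varepsilon|\leq CW^{p_\varepsilon-1}(x,\nabla_\varepsilon u_\varepsilon)$ is bounded in $L^{p^+/(p^+-1)}(\Omega)$, so the convergence holds in $L^1(\Omega)$.
\end{proof}

\end{document}
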